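\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the central limit theorem\\ behind a test for pure-jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether high-frequency data contain a Brownian component can be tested by comparing two estimators of integrated volatility, computed from the realized characteristic function on two interlaced grids. Kong, Liu and Jing (2015) justified this test by a joint stable central limit theorem that allows jumps of infinite variation. Their proof rests on a series of lemmas of Jacod and Todorov (2014) and on a further expansion for three consecutive increments. We give a short proof that uses none of these results. We show that each estimation error is, up to a negligible remainder, a weighted sum of centered squares of Gaussian variables, whose covariances are explicit. The theorem is obtained under its original assumptions and tuning conditions, and in functional form. The same estimates give the null distribution of the test statistic and the rates under the alternative.
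\end{abstract}

\section{Introduction}

A basic choice in modeling an asset price is whether to include a Brownian motion, since very active small jumps can produce similar paths. Let the log price be an It\^o semimartingale on $(\Omega,\F,(\F_t),P)$,
\[
X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sigma_s\,dW_s+X^d_t,
\]
where $W$ is a Brownian motion and $X^d$ collects the jumps. With $c_t=\sigma_t^2$ and $C_t=\int_0^tc_s\,ds$, the choice amounts to testing
\[
H_0:\ C_T>0\qquad\text{against}\qquad H_1:\ C_T=0 .
\]

A\"{\i}t-Sahalia and Jacod (2010) gave a test for jumps of finite variation. Jing, Kong and Liu (2012) allowed infinite variation, but restricted the volatility model. Kong, Liu and Jing (2015), hereafter KLJ, removed both restrictions and reached the rate $n^{1/2}$. They used the realized characteristic function of Todorov and Tauchen (2012), through two shifted copies of the volatility estimator of Jacod and Todorov (2014), hereafter JT. Their main result, Theorem~3.1, is the joint central limit theorem for these two copies. The only proof known to us is the original one, which is long for two reasons:
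\begin{itemize}
\item It imports Lemmas 7, 8, 9, 11, 12, 14 and 15 of JT. These were designed for a second-order limit theorem, and they control the bias more precisely than the test requires.
\item It computes the covariance of the two estimators from products of cosines of overlapping increments of $X$. This calls for an expansion of the characteristic function of three consecutive increments, proved in a separate supplement, and for a further chain of remainder estimates.
\end{itemize}
Later work on the method treats noisy data [Jacod and Todorov (2018)], higher-order expansions [Chong and Todorov (2022)] and other functionals [Liu (2026)].

The proof given here avoids both steps by using, from the start, the fact that the argument $u_n$ of the characteristic function tends to zero. The bias caused by stochastic volatility is then bounded by one application of It\^o's isometry, with no expansion of $\sigma$. Moreover, each estimator can be reduced separately to a quadratic form in the increments of $W$, so the joint law of overlapping increments of $X$ is never needed. Beyond basic stochastic calculus, we use one external result: the general stable limit theorem for martingale arrays, which KLJ also use.

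Several ingredients are borrowed. The estimator, the approximating process $U$ of the Appendix, and the second-order expansion of the logarithm come from JT. They also note that their unsymmetrized estimator reduces to realized variance when $u\to0$ with $n$ fixed. Comparing a statistic with its frozen-volatility Brownian counterpart is a standard strategy; see Barndorff-Nielsen et al.\ (2006) and Jacod and Protter (2012). The exponent in Lemma~\ref{lem:levy} already appears in KLJ, and we claim no novelty for that lemma. Our contribution is the short route through Lemmas~\ref{lem:pair} and~\ref{lem:block} to Proposition~\ref{prop:rep}.

Section~\ref{sec:method} recalls the statistics and explains the idea. Section~\ref{sec:main} states the assumptions and results, and Section~\ref{sec:disc} discusses the scope of the argument. All proofs are in the Appendix. We observe $X$ at the times $i\Delta_n$, $0\le i\le n$, where $\Delta_n=T/n$, and we write $\Delta_i^nX=X_{i\Delta_n}-X_{(i-1)\Delta_n}$.

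\section{Methodology}\label{sec:method}

Take integers $k_n$ and numbers $u_n>0$. Put $v_n=k_n\Delta_n$ and $s_j=2jv_n$. On the block $[s_j,s_{j+1}]$ define, for $k=0,1$,
\begin{align*}
L_j^k&=\frac1{k_n-1}\sum_{l=1}^{k_n-1}\cos\Big(u_n\,\frac{\Delta^n_{2jk_n+2l+1-k}X-\Delta^n_{2jk_n+2l-k}X}{\sqrt{\Delta_n}}\Big),\\
c_j^k&=-\frac1{u_n^2}\log\big(L_j^k\vee k_n^{-1/2}\big),\qquad
\hat c_j^k=c_j^k-\frac{\sinh^2(u_n^2c_j^k)}{u_n^2(k_n-1)} .
\end{align*}
Given $t\in[0,T]$, the symbol $\sum_j$ denotes the sum over the complete blocks, $0\le j<\lfloor t/(2v_n)\rfloor$. The estimators of $C_t$ and of $\int_0^tc_s^2\,ds$ are
\[
\hat C_k(t)=2v_n\sum_j\hat c_j^k,\qquad
\hat I_n(t)=v_n\sum_j\big((\hat c_j^0)^2+(\hat c_j^1)^2\big).
\]
For a sequence $\gamma_n\to0$, the test statistic of KLJ and its studentized version are
\[
T_n=\frac{\hat C_0(t)-\hat C_1(t)-\gamma_n\sqrt{\Delta_n}}{\hat C_1(t)},\qquad
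\mathcal T_n=\frac{\hat C_0(t)-\hat C_1(t)-\gamma_n\sqrt{\Delta_n}}{2\,(\hat I_n(t)\Delta_n)^{1/2}} .
\]

The $l$th pair of increments in $L^k_j$ starts at time $t^k_{j,l}=s_j+(2l-1-k)\Delta_n$. Set
\begin{equation}\label{eq:Q}
N_t=\frac{W_{t+2\Delta_n}-2W_{t+\Delta_n}+W_t}{\sqrt{2\Delta_n}},\qquad
Q_j^k=\frac1{k_n-1}\sum_{l=1}^{k_n-1}\big(N^2_{t^k_{j,l}}-1\big).
\end{equation}
To see why these variables matter, consider $X=\sigma W$ with $\sigma$ constant. Each cosine is then $\cos(\sqrt2u_n\sigma N_t)\approx1-u_n^2\sigma^2N_t^2$, which suggests $\hat c_j^k-\sigma^2\approx\sigma^2Q_j^k$. The standard normal variables $N_t$ and $N_{t+\Delta_n}$ have correlation $-1/2$, so their squares have correlation $1/4$. Except at the end of a block, a term of $Q^0_j$ has two such neighbors in $Q_j^1$. The two estimators should therefore have asymptotic correlation $1/2$. We prove that this approximation remains valid in the full model.

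\section{Main results}\label{sec:main}

\subsection{Model assumptions}

We work in the model of KLJ and JT, with $0\le r<1<\beta<2$ and $0^0=0$. As usual, the driving terms are taken relative to $(\F_t)$. In particular, the increments of $(W,Y^+,Y^-)$ after time $t$ are independent of $\F_t$.

\begin{assumption}\label{as:jump}
The jump part is
\[
X_t^d=\sum_\pm\int_0^t\gamma^\pm_{s-}\,dY_s^\pm+\int_0^t\!\int_{\mathbb R}\delta(s,z)\,p(ds,dz).
\]
Here $p$ is a Poisson random measure with intensity $ds\,dz$, and $Y^+,Y^-$ are independent L\'evy processes with positive jumps and triplets $(0,0,F^\pm)$. For a decreasing function $g$ with $\int_0^1x^{r-1}g(x)\,dx<\infty$,
\[
|F^\pm((x,\infty))-x^{-\beta}|\le g(x),\qquad 0<x\le1 .
\]
The Brownian motion $W$ is independent of $(p,Y^+,Y^-)$.
\end{assumption}

\begin{assumption}\label{as:vol}
With $\tilde p$ the compensated measure, and $W'$ a Brownian motion independent of $(W,p,Y^+,Y^-)$,
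\begin{align*}
\sigma_t=\sigma_0&+\int_0^tb_s^\sigma\,ds+\int_0^tH_s^\sigma\,dW_s+\int_0^tH_s^{\prime\sigma}\,dW'_s\\
&+\int_0^t\!\int\delta^\sigma1_{\{|\delta^\sigma|\le1\}}\,d\tilde p+\int_0^t\!\int\delta^\sigma1_{\{|\delta^\sigma|>1\}}\,dp .
\end{align*}
\end{assumption}

Write $E_t=E(\,\cdot\mid\F_t)$. We call an adapted c\`adl\`ag process $\Phi$ \emph{regular} if, for some constant $K$,
\[
|E_s(\Phi_t-\Phi_s)|+E_s(\Phi_t-\Phi_s)^2\le K(t-s),\qquad 0\le s\le t\le T .
\]

\begin{assumption}\label{as:loc}
The processes $b,H^\sigma,\gamma^\pm$ are adapted and c\`adl\`ag, $b^\sigma,H^{\prime\sigma}$ are progressive, and $\delta,\delta^\sigma$ are predictable. There are stopping times $\tau_\nu\uparrow\infty$, constants $K_\nu$ and an integrable function $J$ such that, for $t<\tau_\nu$,
\begin{gather*}
|b_t|,\ |b_t^\sigma|,\ |H_t^\sigma|,\ |H_t^{\prime\sigma}|,\ |\gamma_t^\pm|\le K_\nu,\\
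|\delta(t,z)|^r\wedge1\le K_\nu J(z),\qquad|\delta^\sigma(t,z)|^2\wedge1\le K_\nu J(z).
\end{gather*}
When stopped at $\tau_\nu$, the processes $b,H^\sigma,\gamma^\pm$ are regular.
\end{assumption}

\subsection{Main theorems}

Theorems~\ref{th:clt}--\ref{th:alt} are numbered as in KLJ. The tuning conditions are
\begin{equation}\label{eq:tuning}
k_n\Delta_n^{1/2}\to0,\qquad k_n\Delta_n^{1/2-\eta}\to\infty\ \text{ for all }\eta>0,\qquad\sup_n\frac{k_n\Delta_n^{1/2}}{u_n^4}<\infty .
\end{equation}
With $\chi(\beta)=\int_0^\infty y^{-\beta}\sin y\,dy$, the bias due to the jumps is
\[
A_t^n=2u_n^{\beta-2}\Delta_n^{1-\beta/2}\int_0^ta_s\,ds,\qquad a_s=\chi(\beta)\big(|\gamma_s^+|^\beta+|\gamma_s^-|^\beta\big).
\]

\begin{theorem}\label{th:clt}
Suppose that Assumptions~\ref{as:jump}--\ref{as:loc} and \eqref{eq:tuning} hold, and that $u_n\to0$. Then, stably in law,
\[
\frac1{\sqrt{\Delta_n}}\begin{pmatrix}\hat C_0(t)-A_t^n-C_t\\[2pt] \hat C_1(t)-A_t^n-C_t\end{pmatrix}
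\longrightarrow
2\begin{pmatrix}\int_0^tc_s\,d\tilde W_s\\[2pt] \int_0^tc_s\,d\big(\tfrac12\tilde W_s+\tfrac{\sqrt3}2\tilde W_s^\perp\big)\end{pmatrix},
\]
where $(\tilde W,\tilde W^\perp)$ is a standard planar Brownian motion on an extension of the space, independent of $\F$. The convergence holds for the processes on $[0,T]$. In particular, it holds for each fixed $t$ in restriction to $\{C_t>0\}$.
\end{theorem}

We deduce the theorem from the following representation, which concerns one estimator at a time.

\begin{proposition}\label{prop:rep}
Under the conditions of Theorem~\ref{th:clt}, for $k=0,1$,
\[
\sup_{t\le T}\Big|\hat C_k(t)-A_t^n-C_t-2v_n\sum_jc_{s_j}Q_j^k\Big|=O_p\big(u_n^2\sqrt{\Delta_n}\big).
\]
\end{proposition}

In the remaining statements $t\in(0,T]$ is fixed and $\gamma_n\to0$.

\begin{theorem}\label{th:null}
Under the conditions of Theorem~\ref{th:clt}, on $\{C_t>0\}$ the variables $T_n/\sqrt{\Delta_n}$ converge stably in law. Given $\F$, the limit is centered normal with variance $4\int_0^tc_s^2\,ds/C_t^2$.
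\end{theorem}

\begin{theorem}\label{th:stud}
Under the conditions of Theorem~\ref{th:clt}, on $\{C_t>0\}$ the variables $\mathcal T_n$ converge stably in law to a standard normal variable independent of $\F$.
\end{theorem}

\begin{theorem}\label{th:alt}
Suppose that Assumptions~\ref{as:jump} and~\ref{as:loc} and \eqref{eq:tuning} hold, and that $u_n$ is bounded. Put
\[
w_n=u_n^{-2}\Delta_n^{1-\beta/(2(\beta+1-r))}+u_n^{\beta/2-2}\Delta_n^{1-\beta/4}.
\]
Then, on $\{C_t=0\}$,
\[
\hat C_0(t)-\hat C_1(t)=O_p(w_n),\qquad
\hat I_n(t)=4u_n^{2\beta-4}\Delta_n^{2-\beta}\Big(\int_0^ta_s^2\,ds+o_p(1)\Big).
\]
\end{theorem}

The test takes $t=T$ and rejects $H_0$ when $\mathcal T_n<-z_\alpha$, where $z_\alpha$ is the upper $\alpha$-quantile of the standard normal law. The conditioning events below are assumed to have positive probability.

\begin{corollary}\label{cor:test}
\textup{(1)} In the setting of Theorem~\ref{th:clt}, $P(\mathcal T_n<-z_\alpha\mid C_T>0)\to\alpha$.

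\textup{(2)} In the setting of Theorem~\ref{th:alt}, if $\gamma_n\sqrt{\Delta_n}/w_n\to\infty$, then
\[
P\Big(\mathcal T_n<-z_\alpha\ \Big|\ C_T=0,\ \int_0^Ta_s\,ds>0\Big)\to1 .
\]
\end{corollary}

\begin{remark}
We depart from the printed text of KLJ in two places, neither of which concerns Theorem~\ref{th:clt}. First, their definition of $\hat I_n$ has $\sinh$ where their proofs have $\sinh^2$. Our argument covers both versions. Second, their power condition is printed as the divergence of a sum of two terms. The condition in part (2) says that each term diverges, which is what their proof uses.
\end{remark}

\subsection{Choice of tuning parameters}

As JT observe, \eqref{eq:tuning} holds for $k_n\asymp n^{1/2}(\log n)^{-x}$ and $u_n\asymp(\log n)^{-y}$ with $0<y\le x/4$. For every admissible choice, $w_n/\sqrt{\Delta_n}$ is bounded by a constant times a positive power of $\Delta_n$. Hence the choice $\gamma_n=c^*/\log(u_n^2/\Delta_n)$ with $c^*>0$, recommended by KLJ, satisfies both parts of Corollary~\ref{cor:test}.

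\section{Conclusion and discussion}\label{sec:disc}

The joint limit theorem of KLJ reduces to a covariance calculation for two Gaussian quadratic forms. We close with two comments on the scope of this reduction.
\begin{itemize}
\item After localization, the proof uses only that $\sigma$ is bounded and regular. The regularity of $H^\sigma$ is never used. JT remark that this condition could be dropped from their results at the price of more complicated proofs.
\item The remainder in Proposition~\ref{prop:rep} is $O_p(u_n^2\sqrt{\Delta_n})$. The second-order part of Theorem~1 of JT concerns fluctuations of exactly this size, and our argument does not recover it. It is not needed for any theorem of KLJ.
\end{itemize}

\appendix
\section*{Appendix: Proofs of main theorems}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\setcounter{assumption}{0}

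It suffices to work under the following condition.

\begin{assumption}\label{as:bdd}
The processes $b,\sigma,\gamma^\pm$ are bounded and regular, and $\int(|\delta(t,z)|^r\wedge1)\,dz\le K$ for almost all $t$.
\end{assumption}

Indeed, fix $\nu$. Stop $b,\sigma,\gamma^\pm$ at $\tau_\nu$, set $\delta=0$ after $\tau_\nu$, and delete the jumps of $\sigma$ larger than $2\nu$ in absolute value. The new $\sigma$ is regular, because its drift and the predictable quadratic variation of its martingale part have bounded densities. Now compose $b,\sigma,\gamma^\pm$ with a smooth, compactly supported function that equals the identity on $\{|x|\le\nu\vee K_\nu\}$. By Taylor's formula this preserves regularity, so Assumption~\ref{as:bdd} holds. On the event $\{\tau_\nu>T,\ \sup_{t\le T}|\sigma_t|\le\nu\}$, neither $X$ nor its coefficients have changed on $[0,T]$. The probability of this event tends to one as $\nu\to\infty$.

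From now on \eqref{eq:tuning} holds, $u_n$ is bounded and $n$ is large. We drop the index $n$ from $\Delta_n,u_n,v_n$. Both $x\lesssim y$ and $x=O(y)$ mean $|x|\le Ky$, with a nonrandom $K$ that does not depend on $n$, on time or on the block. Put
\[
m=k_n-1,\quad\lambda=\frac u{\sqrt\Delta},\quad\rho=\frac\beta{\beta+1-r},\quad\eps=u^\beta\Delta^{1-\beta/2},\quad\vartheta=\Delta^{1-\rho/2}+\sqrt{\eps\Delta}.
\]
Then $r\le\rho<1$ and $w_n=\vartheta/u^2$. By \eqref{eq:tuning},
\begin{equation}\label{eq:orders}
u=\Delta^{o(1)},\quad m=\Delta^{-1/2+o(1)},\quad v=\Delta^{1/2+o(1)},\quad v\lesssim u^4\sqrt\Delta,\quad mv\lesssim u^8,\quad v/m\le2\Delta .
\end{equation}
Two products of powers of $u,m,v,\Delta$ can therefore be compared through their exponents of $\Delta$, whenever these differ. Together with $v\lesssim\sqrt\Delta$, this gives
\begin{equation}\label{eq:chain}
\eps v^{\beta/2}\lesssim\vartheta\lesssim u^4\sqrt\Delta\lesssim\sqrt\Delta\lesssim\eps\lesssim u^6 .
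\end{equation}
We use \eqref{eq:orders} and \eqref{eq:chain} freely.

Let $\Lambda_t=u^2c_t+2\eps a_t$ and $U_t=e^{-\Lambda_t}$, so that $u^{-2}\int_0^t\Lambda_s\,ds=C_t+A_t^n$. The process $c$ is regular. The function $|x|^\beta$ is locally Lipschitz, and its first-order Taylor remainder for an increment $y$ is $O(|y|^\beta)$. For $0\le t-s\le2v$ this yields $E_s(a_t-a_s)^2\lesssim v$ and $|E_s(a_t-a_s)|\lesssim v^{\beta/2}$. Hence, for $\Phi=\Lambda$ and then by Taylor's formula for $\Phi=U$,
\begin{equation}\label{eq:reg}
|E_s(\Phi_t-\Phi_s)|\lesssim u^2v+\vartheta\lesssim u^4\sqrt\Delta,\qquad
E_s(\Phi_t-\Phi_s)^2\lesssim u^4v+\eps^2v\lesssim u^4v .
\end{equation}
If $\sigma\equiv0$, the two bounds are $\vartheta$ and $\eps^2v$.

Finally, let $\zeta_j$ be $\F_{s_{j+1}}$-measurable, with $|E_{s_j}\zeta_j|\le x$ and $E_{s_j}\zeta_j^2\le y$ for constants $x,y$. Centering and Doob's inequality give
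\begin{equation}\label{eq:sum}
E\sup_{t\le T}\Big|2v\sum_j\zeta_j\Big|\lesssim x+\sqrt{vy}.
\end{equation}

\subsection{Proof of results under $H_0$}

We treat in turn the L\'evy exponent, one pair of increments, and one block. We also record what the estimates become when $\sigma\equiv0$, for use under $H_1$.

\begin{lemma}\label{lem:levy}
The functions $\psi^\pm(\theta)=\int(1-\cos\theta x)\,F^\pm(dx)$ satisfy
\[
|\psi^\pm(\theta)-\chi(\beta)|\theta|^\beta|\lesssim1+|\theta|^\rho,\qquad\theta\in\mathbb R .
\]
\end{lemma}

\begin{proof}
We may assume $\theta\ge1$. Let $F_0$ be the measure on $(0,\infty)$ with tail $x^{-\beta}$. Integration by parts gives $\int(1-\cos\theta x)\,F_0(dx)=\chi(\beta)\theta^\beta$. Since $g$ decreases, $g(x)\int_{x/2}^xy^{r-1}dy\le\int_0^1y^{r-1}g(y)\,dy$. Thus $f(x)=F^\pm((x,\infty))-x^{-\beta}$ is $O(x^{-r})$ on $(0,1]$. For $y\in(0,1]$, Fubini's theorem applied to each measure gives
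\[
\int_{(0,y]}(1-\cos\theta x)\,(F^\pm-F_0)(dx)=\int_0^y\theta\sin(\theta x)\,\big(f(x)-f(y)\big)\,dx=O(\theta y^{1-r}).
\]
Both measures give mass $O(y^{-\beta})$ to $(y,\infty)$. For $y=\theta^{-\rho/\beta}$ we have $\theta y^{1-r}=y^{-\beta}=\theta^\rho$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $Z_t=\lambda(X_{t+2\Delta}-2X_{t+\Delta}+X_t)$ for $t\le T-2\Delta$. Then
\[
|E_t\cos Z_t-U_t|\lesssim u^4\sqrt\Delta,\qquad E_t\big(\cos Z_t-\cos(\sqrt2u\sigma_tN_t)\big)^2\lesssim\eps .
\]
If $\sigma\equiv0$, the first bound improves to $\vartheta$.
\end{lemma}

\begin{proof}
Let $h=1_{(t+\Delta,t+2\Delta]}-1_{(t,t+\Delta]}$, so that $Z_t=\lambda\int h_s\,dX_s$. Since $\int h_s\,ds=0$, we have $Z_t=G+S+V+R$, where
\begin{gather*}
G=\lambda\sigma_t\int h_s\,dW_s=\sqrt2u\sigma_tN_t,\qquad
S=\lambda\sum_\pm\gamma_t^\pm\int h_s\,dY_s^\pm,\\
V=\lambda\int h_s(\sigma_s-\sigma_t)\,dW_s,\\
R=\lambda\int h_s(b_s-b_t)\,ds+\lambda\iint h_s\,\delta\,dp+\lambda\sum_\pm\int h_s(\gamma^\pm_{s-}-\gamma_t^\pm)\,dY_s^\pm .
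\end{gather*}

\emph{The term $R$.} We claim that
\begin{equation}\label{eq:R}
E_t(|R|\wedge1)\lesssim\vartheta .
\end{equation}
As $|x|\wedge1$ is subadditive, we may treat the pieces of $R$ separately. The integral against $p$ contributes at most $E_t\int_t^{t+2\Delta}\!\int(|\lambda\delta|\wedge1)\,dz\,ds\lesssim\lambda^r\Delta\lesssim\Delta^{1-\rho/2}$. Split $Y^\pm$ into a linear drift, the jumps larger than $1$, and the compensated sum $\bar Y^\pm$ of the other jumps. The Lebesgue integrals, including the one with $b$, contribute $O(\lambda\Delta^{3/2})=O(\Delta)$ by regularity. A jump larger than $1$ occurs in $(t,t+2\Delta]$ with conditional probability $O(\Delta)$.

For $\bar Y^\pm$, choose $q\in(\beta,2)$ with $1/q>1-\beta/4$. This is possible because $(2-\beta)^2>0$. We have $\int_0^1x^qF^\pm(dx)<\infty$, so the Burkholder--Davis--Gundy inequality and the bound $(\sum x_i^2)^{q/2}\le\sum|x_i|^q$ give
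\[
E_t\Big|\lambda\int h_s(\gamma_{s-}^\pm-\gamma_t^\pm)\,d\bar Y_s^\pm\Big|^q\lesssim\lambda^q\int_t^{t+2\Delta}E_t|\gamma_s^\pm-\gamma_t^\pm|^q\,ds\lesssim\lambda^q\Delta^{1+q/2}\lesssim\Delta .
\]
This piece contributes $O(\Delta^{1/q})=O(\sqrt{\eps\Delta})$, which proves \eqref{eq:R}.

\emph{The terms $G$ and $S$.} Given $\F_t$, they are independent. By the L\'evy--Khintchine formula and Lemma~\ref{lem:levy},
\[
E_te^{iS}=\exp\Big(-2\Delta\sum_\pm\psi^\pm(\lambda\gamma_t^\pm)\Big)=\exp\big(-2\eps a_t+O(\vartheta)\big).
\]
Since $E_te^{iG}=e^{-u^2c_t}$, it follows that
\begin{equation}\label{eq:GS}
E_t\cos(G+S)=U_t+O(\vartheta),\qquad E_t|e^{iS}-1|^2=2(1-E_t\cos S)\lesssim\eps .
\end{equation}

\emph{The term $V$.} It\^o's isometry and the regularity of $\sigma$ give
\begin{equation}\label{eq:V}
E_tV^2\lesssim u^2\Delta,\qquad E_t(VG)=\lambda^2\sigma_t\int_t^{t+2\Delta}E_t(\sigma_s-\sigma_t)\,ds=O(u^2\Delta).
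\end{equation}
By Taylor's formula and the inequality $|\sin(G+S)-G|\le|e^{iS}-1|+|G|^3$,
\[
|\cos(G+S+V)-\cos(G+S)+VG|\le V^2+|V|\big(|e^{iS}-1|+|G|^3\big).
\]
The Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:key}
|E_t\cos(G+S+V)-E_t\cos(G+S)|\lesssim u^2\Delta+u\sqrt\Delta\,(\sqrt\eps+u^3)\lesssim u^4\sqrt\Delta .
\end{equation}

The first assertion follows from \eqref{eq:R}, \eqref{eq:GS} and \eqref{eq:key}. If $\sigma\equiv0$, then $V=0$ and the error \eqref{eq:key} is absent. The second assertion follows from \eqref{eq:R}--\eqref{eq:V}, because $|\cos Z_t-\cos G|\le|e^{iS}-1|+|V|+2(|R|\wedge1)$.
\end{proof}

Fix $j$ and $k$, and abbreviate $s_j,t^k_{j,l},L_j^k,Q_j^k$ to $s,t_l,L,Q$. Define $M$ and $D$ by
\[
G_l=\sqrt2u\sigma_sN_{t_l},\qquad M=\frac1m\sum_{l=1}^m\big(\cos G_l-e^{-u^2c_s}\big),\qquad L=U_s+M+D .
\]
Given $\F_s$, the $G_l$ are i.i.d.\ centered normal with variance $2u^2c_s$. The summands of $M$ are thus conditionally i.i.d., centered and $O(u^2(1+N_{t_l}^2))$. With $2\cos^2x=1+\cos2x$, we get
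\begin{equation}\label{eq:M}
E_sM^2=\frac{(1-e^{-2u^2c_s})^2}{2m}\lesssim\frac{u^4}m,\qquad E_sM^4\lesssim\frac{u^8}{m^2}.
\end{equation}
Similarly, $M+u^2c_sQ$ is the centered average of the variables $\cos G_l-1+G_l^2/2=O(G_l^4)$, so
\begin{equation}\label{eq:MQ}
E_s(M+u^2c_sQ)^2\lesssim u^8/m .
\end{equation}

\begin{lemma}\label{lem:block}
We have $|E_sD|\lesssim u^4\sqrt\Delta$ and $E_sD^2\lesssim u^4v$. If $\sigma\equiv0$, these bounds improve to $\vartheta$ and $\eps/m$.
\end{lemma}

\begin{proof}
The variable $D$ is the average of $d_l=\cos Z_{t_l}-\cos G_l+e^{-u^2c_s}-U_s$. By Lemma~\ref{lem:pair},
\[
\bar d_l:=E_{t_l}d_l=U_{t_l}-U_s+O(u^4\sqrt\Delta).
\]
Together with \eqref{eq:reg}, this gives the bound on $E_sD$ and also $E_s\bar d_l^{\,2}\lesssim u^4v$. Since $t_{l+1}=t_l+2\Delta$, the variables $d_l-\bar d_l$ are martingale differences. By Lemma~\ref{lem:pair} again,
\[
E_s(d_l-\bar d_l)^2\le E_s(\cos Z_{t_l}-\cos G_l)^2\lesssim\eps+u^2E_s(\sigma_{t_l}-\sigma_s)^2\lesssim\eps .
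\]
Hence $E_sD^2\lesssim u^4v+\eps/m\lesssim u^4v$. If $\sigma\equiv0$, the same steps give $|E_s\bar d_l|\lesssim\vartheta$ and $E_s\bar d_l^{\,2}\lesssim\eps^2v+\vartheta^2\lesssim\eps/m$, and the improved bounds follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
Let $\Omega_n$ be the event that $L_j^k\ge1/2$ for $k=0,1$ and all blocks in $[0,T]$. Since $u\to0$, we have $U_s=1-O(u^2)\ge3/4$. So $L<1/2$ forces $|M|>1/8$ or $|D|>1/8$. There are $O(1/v)$ blocks, and Markov's inequality, \eqref{eq:M} and Lemma~\ref{lem:block} give
\[
P(\Omega_n^c)\lesssim v^{-1}(m^{-2}+u^4v)\to0 .
\]

On $\Omega_n$ the truncation in $c_j^k$ is inactive, so $u^2\hat c_j^k=-\log L-(1-L^2)^2/(4mL^2)$. Both $L$ and $U_s$ lie in $[1/2,1]$, the variable $D$ is bounded, and $U_s=e^{-u^2c_s}+O(\eps)$. Taylor's formula and the exact variance in \eqref{eq:M} give
\begin{align*}
-\log L&=\Lambda_s-\frac{M+D}{U_s}+\frac{M^2}{2U_s^2}+O\big(|M|^3+|MD|+D^2\big),\\
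\frac{(1-L^2)^2}{4mL^2}&=\frac{E_sM^2}{2U_s^2}+O\Big(\frac{|M|+|D|+\eps}m\Big).
\end{align*}
By \eqref{eq:M} and Lemma~\ref{lem:block}, the expressions inside $O(\cdot)$ have expectation at most a constant times
\[
m^{-3/2}+u^4\sqrt{v/m}+u^4v+(\sqrt v+\eps)/m\lesssim u^4\sqrt\Delta .
\]
Subtracting the two expansions, we obtain on $\Omega_n$
\begin{equation}\label{eq:dec}
u^2\hat c_j^k=\frac1{2v}\int_s^{s+2v}\Lambda_y\,dy+u^2c_sQ+\zeta_j+R_j,
\end{equation}
where $E(|R_j|1_{\Omega_n})\lesssim u^4\sqrt\Delta$ and $\zeta_j$ is defined on all of $\Omega$ by
\[
\zeta_j=\frac1{2v}\int_s^{s+2v}(\Lambda_s-\Lambda_y)\,dy-\frac D{U_s}+\frac{M^2-E_sM^2}{2U_s^2}-\Big(\frac M{U_s}+u^2c_sQ\Big).
\]

By \eqref{eq:reg} and Lemma~\ref{lem:block}, the first two terms of $\zeta_j$ have conditional mean $O(u^4\sqrt\Delta)$ and conditional second moment $O(u^4v)=O(u^8/m)$. The last two terms are conditionally centered. Their conditional second moments are $O(u^8/m)$ by \eqref{eq:M}, \eqref{eq:MQ} and $1/U_s=1+O(u^2)$. Therefore \eqref{eq:sum} gives
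\[
E\sup_{t\le T}\Big|2v\sum_j\zeta_j\Big|\lesssim u^4\sqrt\Delta+u^4\sqrt{v/m}\lesssim u^4\sqrt\Delta .
\]
Multiply \eqref{eq:dec} by $2v/u^2$ and sum over $j$. The terms $\zeta_j$ and $R_j$ contribute $O_p(u^2\sqrt\Delta)$, uniformly in $t$. The integrals add up to $C_t+A_t^n$, apart from an incomplete last block that contributes $O(v)=O(u^4\sqrt\Delta)$.
\end{proof}

We use the following special case of Theorem~IX.7.28 of Jacod and Shiryaev (2003); for general grids, see Theorem~2.2.15 of Jacod and Protter (2012). Let $\xi_j=\xi_j^n$ be square-integrable, $\F_{s_{j+1}}$-measurable vectors in $\mathbb R^2$. Let $\Sigma$ be a bounded adapted c\`adl\`ag process of $2\times2$ matrices. Suppose that:
\begin{itemize}
\item[(i)] $E_{s_j}\xi_j=0$, and $E_{s_j}[\xi_j(B_{s_{j+1}}-B_{s_j})]=0$ whenever $B$ is $W$ or a bounded martingale orthogonal to $W$;
\item[(ii)] for each $t$, $\sum_jE_{s_j}(\xi_j\xi_j^\top)\to\int_0^t\Sigma_s\Sigma_s^\top\,ds$ and $\sum_jE_{s_j}|\xi_j|^4\to0$ in probability.
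\end{itemize}
Then the processes $\sum_j\xi_j$ converge stably in law to $\int_0^t\Sigma_s\,d(\tilde W_s,\tilde W_s^\perp)^\top$.

\begin{proof}[Proof of Theorem~\ref{th:clt}]
By Proposition~\ref{prop:rep}, it is enough to check (i) and (ii) for
\[
\xi_j=\frac{2v}{\sqrt\Delta}\,c_{s_j}\begin{pmatrix}Q_j^0\\Q_j^1\end{pmatrix},\qquad
\Sigma_s=c_s\begin{pmatrix}2&0\\1&\sqrt3\end{pmatrix}.
\]
By It\^o's formula, each $Q_j^k$ in \eqref{eq:Q} is a square-integrable stochastic integral against $W$ over $(s_j,s_{j+1}]$. It is thus conditionally centered and orthogonal to every bounded martingale orthogonal to $W$. It is also an even function of the increments of $W$ on the block, which settles the case $B=W$. This proves (i).

The $2m$ times $t^k_{j,l}$ of a block are consecutive grid points, and they alternate between $k=1$ and $k=0$. We have $\operatorname{Var}(N_t^2)=2$ and $\operatorname{Cov}(N_t^2,N_{t+\Delta}^2)=2(-1/2)^2=1/2$, while variables at least $2\Delta$ apart are independent. There are $2m-1$ neighboring pairs, so $\operatorname{Var}(Q_j^k)=2/m$ and $\operatorname{Cov}(Q_j^0,Q_j^1)=(2m-1)/(2m^2)$. As $(Q_j^0,Q_j^1)$ is independent of $\F_{s_j}$ and $c$ is c\`adl\`ag,
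\[
\sum_jE_{s_j}(\xi_j\xi_j^\top)=\frac{k_n}m\begin{pmatrix}4&2-1/m\\2-1/m&4\end{pmatrix}2v\sum_jc_{s_j}^2
\longrightarrow\begin{pmatrix}4&2\\2&4\end{pmatrix}\int_0^tc_s^2\,ds .
\]
Finally, $E(Q_j^k)^4\lesssim m^{-2}$ gives $\sum_jE_{s_j}|\xi_j|^4\lesssim v^3/(m\Delta)^2\lesssim v\to0$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:null} and~\ref{th:stud}]
By Theorem~\ref{th:clt}, $(\hat C_0(t)-\hat C_1(t))/\sqrt\Delta$ converges stably to a conditionally centered normal variable with variance $(4+4-2\cdot2)\int_0^tc_s^2\,ds$. Also $\hat C_1(t)\to C_t$ in probability, and $\gamma_n\to0$. Theorem~\ref{th:null} follows.

For Theorem~\ref{th:stud} we need $\hat I_n(t)\to\int_0^tc_s^2\,ds$ in probability. On $\Omega_n$ we have $0\le u^2c_j^k\le\log2$, and hence
\begin{equation}\label{eq:crude}
\hat c_j^k=c_j^k\big(1+O(1/m)\big),\qquad u^2c_j^k=\Lambda_{s_j}+O(|M|+|D|).
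\end{equation}
This remains true if $\sinh^2$ is replaced by $\sinh$ in $\hat c_j^k$. By \eqref{eq:M} and Lemma~\ref{lem:block},
\[
E\Big(1_{\Omega_n}\,2v\sum_j(c_j^k-c_{s_j})^2\Big)\lesssim\frac{\eps^2}{u^4}+\frac1m+v\to0 .
\]
Minkowski's inequality and the convergence $2v\sum_jc_{s_j}^2\to\int_0^tc_s^2\,ds$ complete the proof.
\end{proof}

\subsection{Proof of results under $H_1$}

\begin{proof}[Proof of Theorem~\ref{th:alt}]
On $\{C_t=0\}$ the integral $\int\sigma\,dW$ vanishes on $[0,t]$ almost surely. We may therefore set $\sigma\equiv0$ before localizing. Then $M=0$, $U_s=1-O(\eps)$ and $L=U_s+D$. Lemma~\ref{lem:block} gives $P(\Omega_n^c)\lesssim\eps/(mv)\to0$. On $\Omega_n$, since $(1-L^2)^2\lesssim D^2+\eps^2$,
\[
u^2\hat c_j^k=\Lambda_s-D/U_s+O(D^2+\eps^2/m).
\]
The term $\Lambda_s$ does not depend on $k$, so it cancels in $\hat C_0(t)-\hat C_1(t)$. By Lemma~\ref{lem:block} and \eqref{eq:sum},
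\[
2v\sum_jD/U_s=O_p\big(\vartheta+\sqrt{v\eps/m}\,\big)=O_p(\vartheta).
\]
Moreover $E(D^2+\eps^2/m)\lesssim\eps/m\lesssim\vartheta$. Hence $\hat C_0(t)-\hat C_1(t)=O_p(\vartheta/u^2)=O_p(w_n)$.

Next, \eqref{eq:crude} still holds on $\Omega_n$, now with $\Lambda=2\eps a$. Thus
\[
E\Big(1_{\Omega_n}\,2v\sum_j\big(u^2c_j^k/\eps-2a_{s_j}\big)^2\Big)\lesssim\frac1{\eps m}=\Delta^{(\beta-1)/2+o(1)}\to0 .
\]
As in the previous proof, we conclude that $u^4\eps^{-2}\hat I_n(t)\to4\int_0^ta_s^2\,ds$ in probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
Part (1) follows from the stable convergence in Theorem~\ref{th:stud}. For part (2), divide the numerator and denominator of $\mathcal T_n$ by $w_n$, and apply Theorem~\ref{th:alt} on the conditioning event. The numerator tends to $-\infty$ in probability. The denominator is positive with probability tending to one, and it is $O_p(\eps\sqrt\Delta/\vartheta)=O_p(1)$. Hence $\mathcal T_n\to-\infty$ in probability on that event.
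\end{proof}

\end{document}
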